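\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\ite}[3]{#1\,?\,#2:#3}
\newcommand{\rdot}{\mathbin{\overleftarrow{\boxdot}}}
\newcommand{\chain}[2]{[#1,#2]^{2\boxplus}}
\newcommand{\rchain}[2]{[#1,#2]^{\overleftarrow{2\boxplus}}}
\newcommand{\ochain}[2]{[#1,#2]^{2\omega}}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\DMT}{$\omega$-2DMT$_{\mathrm{la}}$}
\newcommand{\oRTE}{$\omega$-RTE}

\title{Regular Transducer Expressions by Counting Traversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

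\begin{document}
\maketitle

\begin{abstract}
Deterministic two-way transducers and regular transducer expressions define the
same functions. Dave, Gastin and Krishna proved this for finite and infinite
words from an unambiguous version of Simon's forest factorization theorem. We
give a short proof that uses only classical facts about regular languages. The
rank of a factor of the input is the number of times the run traverses it. When
a product of blocks has the same rank as each block, each of its traversals is a
2-chained iteration over the blocks. A greedy factorization reduces every Kleene
iteration to this case. Infinite words need no further induction, since an
accepted infinite word splits into blocks of rank one.
\end{abstract}

\section{Introduction}

Kleene's theorem matches finite automata with regular expressions. For
transformations of words, the role of automata is played by deterministic
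two-way transducers. These have the power of MSO transductions, both on finite
words~\cite{EH} and, given look-ahead, on infinite words~\cite{AFT}. Alur,
Freilich and Raghothaman~\cite{AFR} found matching expressions for finite words.
Dave, Gastin and Krishna~\cite{DGK} recast them as \emph{regular transducer
expressions} (RTE) and extended them to infinite words. In their theorem, 2DFT
stands for deterministic two-way transducers on finite words, and \DMT{} for
those on infinite words with Muller acceptance and $\omega$-regular look-ahead.

\begin{theorem}[\cite{DGK}]\label{thm:main}
(1) Every RTE (resp.\ \oRTE) can be effectively translated into an equivalent
2DFT (resp.\ \DMT).
(2) Every 2DFT (resp.\ \DMT) can be effectively translated into an equivalent
RTE (resp.\ \oRTE).
\end{theorem}

The hard part is (2). Its proof in~\cite{DGK} iterates only languages that map
to an idempotent of the transition monoid. This calls for an unambiguous forest
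factorization theorem, which is proved in a separate paper~\cite{GK}. For
infinite words, the proof also needs backward deterministic B\"uchi
automata~\cite{CM}, a transition monoid that accounts for look-ahead, and a
second structural induction over that monoid.

\medskip\noindent\textbf{Our Contributions.}
We prove all of Theorem~\ref{thm:main} without these tools, and without closure
of transducers under composition. Apart from the basic closure properties of
regular languages, we use two results, both effective.
\begin{itemize}
\item \emph{B\"uchi's theorem}~\cite{B60,B62}: a language of finite (resp.\
infinite) words is regular (resp.\ $\omega$-regular) iff it is definable in
monadic second-order logic (MSO).
\item \emph{McNaughton's theorem}~\cite{McN}: every $\omega$-regular language is
accepted by a deterministic Muller automaton.
\end{itemize}

\noindent\textbf{Counting Traversals.}
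Annotate each input position with the moves made there, in chronological order.
The \emph{rank} of a factor is the number of times the run goes through it from
one side to the other. Suppose that $b_1,\dots,b_n$ and their product all have
rank $r$. Then the $r$ traversals of the product use up all the traversals of
each block, so none of them can go back across a whole block. Each can therefore
be followed through a sliding window of two blocks, which is what the 2-chained
iteration does. This count replaces idempotency. To reach the equal-rank case
from a word of rank $r$, we repeatedly cut off the shortest prefix of rank $r$.
The proper prefixes of these blocks have larger rank and are handled by
induction.

For example, consider the transducer that reverses each $v_i$ in
$v_1\#v_2\#\cdots\#v_n$ by sweeping it right, left and right, turning on the
separators. A factor without $\#$ has rank 3, and a factor with $\#$ has rank 1.
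The greedy blocks are single letters at rank 3, and the words $v_i\#$ at rank 1.
This gives the two nested iterations that one would write by hand.

\medskip\noindent\textbf{Related Work.}
The closest proof is that of Baudru and Reynier~\cite{BR}, for finite words. It
also avoids factorization forests, by extending state elimination to automata
whose edges carry flows labelled with expressions. We share its plan of
combining crossing sequences with a Kleene-style induction. To our recollection,
the number of crossing edges of a flow also governs its treatment of the star,
so we claim no novelty for the rank as a parameter. What we add is a direct
argument for the star (Lemmas~\ref{lem:count}, \ref{lem:chain}
and~\ref{lem:plus}), which needs no intermediate automaton model, and the
reduction of infinite words to rank one.

The shapes of our expressions for products, chains and $\omega$-chains come
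from~\cite{AFR,DGK}. Cutting a word where a monotone invariant first drops is
familiar from proofs of Simon's theorem, see e.g.~\cite{Kuf}. Those proofs also
have a case for groups. It has no counterpart here, because traversals numbered
chronologically cannot be permuted. An induction on a related parameter, the
width of a run, is used in~\cite{BS} to write two-way transducers as compositions
of prime functions. Lemmas~\ref{lem:tests} and~\ref{lem:omega} are classical, and
we include their proofs for completeness.

\section{Finite Words}

A product $LM$ of languages is \emph{unambiguous} if each of its words has only
one factorization $uv$ with $u\in L$ and $v\in M$. A language $K$ is a
\emph{code} if each word of $K^+$ has only one factorization into words of $K$.

\subsection{Two-way transducers}\label{sec:2dft}

A 2DFT $\A$ has a finite set of states $Q$, an initial state, a set of final
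states, and a partial transition function
\[
\delta\colon Q\times(\Sigma\cup\{\lend,\rend\})\to Q\times\Gamma^*\times\{-1,+1\}
\]
with no left move on $\lend$. On input $w\in\Sigma^*$ the tape holds
$\lend w\rend$, and the run starts in the initial state on $\lend$, at
position~0. It is accepting if it leaves the tape on the right in a final state.
In that case $\sem{\A}(w)$ is the concatenation of the outputs of its
transitions. Otherwise $\sem{\A}(w)=\bot$, meaning undefined.

A configuration is a pair of a state and a position. An accepting run repeats no
configuration, so \emph{it visits each position at most $|Q|$ times}. For fixed
states $p,q$, the property ``$(q,y)$ is reachable from $(p,x)$'' is
MSO-definable. Indeed, it says that $(q,y)$ lies in every set of configurations
that contains $(p,x)$ and is closed under transitions, and such a set is a tuple
of $|Q|$ sets of positions. In particular, $\dom(\A)$ is MSO-definable.

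\subsection{Regular Transducer Expressions}

RTEs are generated by the grammar
\[
C::=d\mid \ite{K}{C}{C}\mid C\odot C\mid C\boxdot C\mid C\rdot C\mid
C^{\boxplus}\mid C^{\overleftarrow{\boxplus}}\mid\chain{K}{C}\mid\rchain{K}{C}
\]
with $d\in\Gamma^*\cup\{\bot\}$ and $K\subseteq\Sigma^*$ regular. An RTE denotes
a map $\sem{C}\colon\Sigma^*\to\Gamma^*\cup\{\bot\}$, where $\bot$ is absorbing
for concatenation. The expression $d$ denotes a constant map. The conditional
$\ite{K}{f}{g}$ is $f$ on $K$ and $g$ elsewhere. The Hadamard product is
$(f\odot g)(w)=f(w)g(w)$. The remaining combinators are
\begin{align*}
(f\boxdot g)(w)&=f(u)g(v), & (f\rdot g)(w)&=g(v)f(u),\\
f^{\boxplus}(w)&=f(u_1)\cdots f(u_n), &
f^{\overleftarrow{\boxplus}}(w)&=f(u_n)\cdots f(u_1),\\
\chain{K}{f}(w)&=f(u_1u_2)\cdots f(u_{n-1}u_n), &
\rchain{K}{f}(w)&=f(u_{n-1}u_n)\cdots f(u_1u_2).
\end{align*}
In the first line, $w=uv$ with $u\in\dom(f)$ and $v\in\dom(g)$. In the other two,
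$w=u_1\cdots u_n$ with $n\geq1$ and all $u_i$ in $\dom(f)$, respectively in $K$.
The value is $\bot$ unless there is exactly one such factorization. An empty
product is $\varepsilon$. We abbreviate $\ite{K}{\varepsilon}{\bot}$ to
$\one{K}$.

We prove Theorem~\ref{thm:main}(1) for finite words in Section~\ref{sec:easy}.
Part~(2) follows in Section~\ref{sec:hard}, after two lemmas on runs in
Section~\ref{sec:rank}.

\subsection{RTE to 2DFT}\label{sec:easy}

In a \emph{transducer with tests}, the transition may also depend on the truth
values of finitely many MSO formulas $\varphi(x)$, evaluated on the tape with
$x$ at the head.

\begin{lemma}[\cite{HU,EH}]\label{lem:tests}
A transducer with tests can be effectively simulated by a 2DFT.
\end{lemma}

\begin{proof}
By B\"uchi's theorem, the tests are determined by the current letter and by
regular properties of the parts of the tape on either side of the head. We show
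how to maintain the state $p_x$ reached by a complete DFA on the part strictly
left of the head position $x$. The right part is symmetric, after an initial
sweep.

A right move updates $p_x$ directly. For a left move, call \emph{candidates} the
states sent to $p_x$ by the letter at $x-1$. If there is only one, it is
$p_{x-1}$. Otherwise walk left without output. At each position $y<x$, colour
each state with the candidate, if any, to which the letters at $y,\dots,x-2$
lead it. The colouring at $y-1$ is computed from the one at $y$, the set of
colours in use can only shrink, and $p_y$ always has colour $p_{x-1}$. Stop at
the least $y$ where at least two colours are in use. Then $p_{x-1}$ is the only
colour in use at $y-1$ or, if $y=0$, the colour of the initial state. To find
$x$ again, take two states of different colours at $y$ and run the DFA from both
while walking right. They first coincide at $x$.
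\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) for finite words]
We use structural induction. Constants are immediate. Given 2DFTs for the
immediate subexpressions of $C$, it suffices to build a transducer with tests
for $C$. The domain of $C$ is MSO-definable: the domains of the subexpressions
are, and a factorization is given by its set of cuts, over which we can
quantify. (An iteration over a language containing $\varepsilon$ has empty
domain.) The transducer first tests that the input is in $\dom(C)$, and rejects
if it is not.

For a conditional, it tests $K$ and runs the appropriate machine. For a Hadamard
product, it runs the first machine, rewinds, and runs the second. In all other
cases the factorization is unique, so ``there is a cut just after $x$'' is a
test. The transducer can thus walk from factor to factor in either direction. It
can also run a given machine on one factor, or on two consecutive ones, by
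treating the two neighbouring positions as end markers. It does so in the order
prescribed by the combinator, then moves to the right end and accepts.
\end{proof}

\subsection{Passes and ranks}\label{sec:rank}

Fix a 2DFT $\A$ and let $N=2|Q|$. Consider an accepting run and a finite nonempty
interval $I$ of tape positions. A \emph{pass} of $I$ is a maximal nonempty
sequence of consecutive transitions taken at positions of $I$. Each pass ends at
an extremity of $I$, so there are $m\leq N$ passes. We number them
chronologically. The $j$th pass leaves $I$ on a side $d_j\in\{-1,+1\}$, the
direction of its last move. It enters on side $d_{j-1}$, where $d_0=-1$. We call
$d_1\cdots d_m$ the \emph{shape} of $I$.

A pass is a \emph{traversal} if it enters and leaves on different sides. The
\emph{rank} of $I$ is its number of traversals, which lies between $1$ and $N$.
The $k$th traversal goes rightwards if $k$ is odd and leftwards if $k$ is even.

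Annotate each tape position with the chronological list of the pairs (output,
direction) of the transitions taken there. This gives a word over a finite
alphabet $\Delta$. Let $R$ be the set of annotated tapes of accepting runs. It is
regular by B\"uchi's theorem, since the list at $x$ describes the reachable
configurations at $x$ in their order of reachability. Let
$\pi\colon\Delta^*\to\Sigma^*$ be the morphism that drops the lists and erases
the end markers. As $\A$ is deterministic, \emph{$\pi$ is a bijection from $R$
to $\dom(\A)$}. From now on, a \emph{factor} is a finite nonempty factor of a
word of $R$.

\begin{lemma}\label{lem:merge}
The shape of an interval and the outputs of its passes depend only on the factor
written on it. For adjacent factors $u,v$, each pass of $uv$ is a sequence of
passes of $u$ and of $v$. Which passes these are, their order, and the shape of
$uv$ can be computed from the shapes of $u$ and $v$.
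\end{lemma}

\begin{proof}
List the passes of $u$ and of $v$ together, chronologically. The first is a pass
of $u$. After a pass that leaves on the left, the head is left of $v$, so the
next one, if any, is the first unused pass of $u$. After a pass that leaves on
the right, it is the first unused pass of $v$. Hence the two shapes determine
the list. The passes of $uv$ are obtained by cutting it after each left exit
from $u$ and each right exit from $v$. The first assertion holds for single
positions by the definition of the annotation, and follows in general by
induction on the length.
\end{proof}

We may thus write $\rk(u)$ for the rank of a factor $u$, and $\out_j(u)$ for the
output of its $j$th pass ($\varepsilon$ if there is none). By
Lemma~\ref{lem:merge}, a DFA can compute the shape of a factor. So, in a regular
set of factors, those of a given shape or rank form a regular set. Moreover,
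each traversal of a factor $xuy$ contains a traversal of $u$, whence
\begin{equation}\label{eq:mono}
\rk(xuy)\leq\rk(u).
\end{equation}

Write the $k$th traversal of $uv$ as a sequence of passes of $u$ and $v$, and
delete the first of these. We call what remains the $k$th \emph{link} of
$(u,v)$, and denote its output by $\ell_k(u,v)$. If $k>\rk(uv)$, we let
$\ell_k(u,v)=\varepsilon$.

\begin{lemma}\label{lem:count}
Let $w=b_1\cdots b_n$ be a factor with $\rk(b_1)=\dots=\rk(b_n)=\rk(w)=r$.
\begin{enumerate}
\item[(a)] If the $i$th pass entering $w$ on the left is not a traversal, then it
is the $i$th pass entering $b_1$ on the left. The same holds on the right, with
$b_n$.
\item[(b)] For odd $k\leq r$, the $k$th traversal of $w$ is the $k$th traversal
of $b_1$ followed by the $k$th links of $(b_1,b_2),\dots,(b_{n-1},b_n)$. For even
$k\leq r$, it is the $k$th traversal of $b_n$ followed by the $k$th links of
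$(b_{n-1},b_n),\dots,(b_1,b_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:mono}, every $z=b_s\cdots b_t$ has exactly $r$ traversals, and each
of the $r$ traversals of $w$ contains one of them. Hence \emph{the $k$th
traversal of $w$ contains the $k$th traversal of $z$ and no other, and the
remaining passes of $w$ contain none.}

(a) The passes entering $w$ on the left start at the same instants as those
entering $b_1$ on the left. One that is not a traversal of $w$ contains no
traversal of $b_1$, so it stays in $b_1$. The right side is symmetric.

(b) Let $k$ be odd; the even case is the mirror image. The $k$th traversal of $z$
begins with a pass of $b_s$ that enters on the left and does not leave on the
left. This is a traversal of $b_s$, hence the $k$th one. Likewise, the $k$th
traversal of $z$ ends with the $k$th traversal of $b_t$. Taking $z=b_sb_{s+1}$
shows that the $k$th link of $(b_s,b_{s+1})$ runs from the end of the $k$th
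traversal of $b_s$ to the end of the $k$th traversal of $b_{s+1}$. Taking $z=w$
now gives the claim.
\end{proof}

\subsection{2DFT to RTE}\label{sec:hard}

A language $L\subseteq\Delta^+$ is \emph{admissible} if it is a regular set of
factors on which $\pi$ is injective. For such $L$, an RTE $C$ \emph{defines} a
map $f\colon L\to\Gamma^*$ if $\dom(C)=\pi(L)$ and $\sem{C}(\pi(u))=f(u)$ for all
$u\in L$. We call $L$ \emph{expressible} if it is admissible and
$\out_1,\dots,\out_N$ are all definable on $L$. We shall show, constructively,
that every admissible language is expressible. Two observations are used
throughout.

\smallskip\noindent\emph{Case distinctions.}
Let an admissible $X$ be a finite union of regular sets $X_i$. If
$f\colon X\to\Gamma^*$ agrees on each $X_i$ with a map defined by $C_i$, then $f$
is defined by
$\ite{\pi(X_1)}{C_1}{(\ite{\pi(X_2)}{C_2}{(\cdots:\bot)})}$.

\smallskip\noindent\emph{Unique parsing.}
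If $LM$ is admissible and unambiguous, then $\pi(L)\pi(M)$ is unambiguous. If $B$
is a code and $B^+$ is admissible, then $\pi(B)$ is a code. In both cases, a
factorization of $\pi(w)$ lifts to a factorization of some $w'$ in the same
admissible language with $\pi(w')=\pi(w)$, and injectivity gives $w'=w$.

\begin{lemma}\label{lem:product}
(a) An admissible subset of a finite union of expressible languages is
expressible.
(b) If $L,M$ are expressible and $LM$ is admissible and unambiguous, then $LM$ is
expressible, and each map $uv\mapsto\ell_k(u,v)$ is definable on $LM$.
\end{lemma}

\begin{proof}
Part (a) is a case distinction. For (b), let $C_i$ and $C'_i$ define $\out_i$ on
$L$ and on $M$. Then $C_i\boxdot\one{\pi(M)}$ and $\one{\pi(L)}\boxdot C'_i$
define $uv\mapsto\out_i(u)$ and $uv\mapsto\out_i(v)$ on $LM$. Distinguish cases
by the shapes of $u$ and $v$. By Lemma~\ref{lem:merge}, in each case
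$\out_j(uv)$ and $\ell_k(u,v)$ are fixed, possibly empty, Hadamard products of
these maps.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $B$ be an expressible code whose words all have rank $r$, with $B^+$
admissible. Then $P=\{w\in B^+\mid\rk(w)=r\}$ is expressible.
\end{lemma}

\begin{proof}
Let $C_i$ define $\out_i$ on $B$. By Lemma~\ref{lem:product}, some $D_k$ defines
$\ell_k$ on $BB$. For $w=b_1\cdots b_n\in P$, distinguish cases by the shapes of
$w$, $b_1$ and $b_n$. By Lemma~\ref{lem:count}, the output of the $j$th pass of
$w$, if there is one, is computed by one of
\begin{align*}
&C_i\boxdot\one{\pi(B)^*}, &
&(C_i\boxdot\one{\pi(B)^*})\odot\chain{\pi(B)}{D_k},\\
&\one{\pi(B)^*}\boxdot C_i, &
&(\one{\pi(B)^*}\boxdot C_i)\odot\rchain{\pi(B)}{D_k}.
\end{align*}
The first row serves the passes that enter on the left, and the second column
serves the traversals. The choice of the expression and of $i,k$ depends only on
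$j$ and the three shapes.
\end{proof}

\begin{lemma}\label{lem:plus}
If $K$ is an expressible code and $K^+$ is admissible, then $K^+$ is expressible.
\end{lemma}

\begin{proof}
Let $H_r=\{w\in K^+\mid\rk(w)>r\}$, so that $H_N=\emptyset$ and $H_0=K^+$. We
assume that $H=H_r$ is expressible, with $r\geq1$, and prove that $H_{r-1}$ is.
All languages below are regular subsets of $K^+$, hence admissible. As $K$ is a
code, we regard their elements as words over the alphabet $K$, and ``prefix''
means nonempty prefix over $K$.

Let $B$ be the set of words of rank $r$ whose proper prefixes all have larger
rank. By~\eqref{eq:mono},
\[
B=\{w\in K\cup HK\mid\rk(w)=r\},
\]
so $B$ is expressible by Lemma~\ref{lem:product}. No word of $B$ is a proper
prefix of another, or a prefix of a word of $H$. Hence $B$ is a code and the
product $B^+H$ is unambiguous. By Lemmas~\ref{lem:chain} and~\ref{lem:product},
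$P=\{w\in B^+\mid\rk(w)=r\}$ and $PH$ are expressible.

Let $w\in K^+$ have rank $r$. All its factors have rank at least $r$. Remove the
shortest prefix of rank $r$, and repeat for as long as there is one. This gives
$w=b_1\cdots b_nh$ with $n\geq1$, $b_i\in B$ and $h\in H\cup\{\varepsilon\}$.
Since
\[
r=\rk(w)\leq\rk(b_1\cdots b_n)\leq\rk(b_1)=r,
\]
we have $b_1\cdots b_n\in P$. Thus $H_{r-1}\subseteq H\cup P\cup PH$, and
Lemma~\ref{lem:product}(a) applies.
\end{proof}

\begin{proposition}\label{prop:all}
Every admissible language is expressible.
\end{proposition}

\begin{proof}
The empty language is expressible by $\bot$. Every nonempty regular subset of
$\Delta^+$ is built from letters by unions, unambiguous products and Kleene-plus
of codes. This is the usual construction~\cite{MY} applied to a DFA. If
$L^S_{pq}$ is the set of nonempty words leading from $p$ to $q$ with all
intermediate states in $S$, then $L^\emptyset_{pq}\subseteq\Delta$ and, for
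$e\notin S$,
\[
L^{S\cup\{e\}}_{pq}=L^S_{pq}\ \cup\ L^S_{pe}L^S_{eq}\ \cup\
L^S_{pe}(L^S_{ee})^+L^S_{eq}.
\]
The cuts are exactly the intermediate visits to $e$, so they are unique. Empty
terms are dropped.

We argue by induction on such an expression. If it denotes an admissible
language, so do its immediate subexpressions. This is clear for union and
Kleene-plus. For a product, fix a word in the other operand. On a letter $c$, the
map $\out_j$ is defined by $\ite{\{\pi(c)\}}{\out_j(c)}{\bot}$.
Lemmas~\ref{lem:product} and~\ref{lem:plus} give the inductive steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) for finite words]
The language $R$ is admissible, $\pi(R)=\dom(\A)$, and an accepting run is the
only pass of its whole tape. So an RTE that defines $\out_1$ on $R$ is equivalent
to $\A$.
\end{proof}

\section{Infinite Words}

\subsection{Two-way transducers over $\omega$-words}

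An \DMT{} works on the tape $\lend w$ with $w\in\Sigma^\omega$. For each state
$q$ and symbol $a$, it has a finite partition of $\Sigma^\omega$ into
$\omega$-regular languages, and a transition
$\delta(q,a,L)\in Q\times\Gamma^*\times\{-1,+1\}$ for each class $L$. It takes the
transition whose class contains the suffix strictly right of the head. There is
no left move on $\lend$. The run is accepting if it visits every position and
the set of states it visits infinitely often belongs to a given family
$\mathcal F\subseteq2^Q$. The output then lies in $\Gamma^*\cup\Gamma^\omega$.

A run that repeats a configuration is ultimately periodic, and so visits only
finitely many positions. Hence an accepting run still visits each position at
most $|Q|$ times. Look-aheads are MSO-definable, so reachability is too. So is
acceptance: on a run that visits every position, a state $q$ occurs infinitely
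often iff $(q,x)$ is reachable for infinitely many $x$.

\subsection{$\omega$-Regular Transducer Expressions}

The \oRTE s are generated by
\[
C::=\ite{L}{C}{C}\mid C\odot C\mid E\boxdot C\mid E^\omega\mid\ochain{K}{E}
\]
where $E$ is an RTE, $L\subseteq\Sigma^\omega$ is $\omega$-regular and
$K\subseteq\Sigma^+$ is regular. They denote maps from $\Sigma^\omega$ to
$\Gamma^*\cup\Gamma^\omega\cup\{\bot\}$. The first three combinators are read as
before, except that $(g\odot h)(w)=\bot$ when $g(w)$ is infinite. Finally,
\[
f^\omega(w)=f(u_1)f(u_2)\cdots
\qquad\text{and}\qquad
\ochain{K}{f}(w)=f(u_1u_2)f(u_2u_3)\cdots
\]
if $w=u_1u_2\cdots$ is the only factorization of $w$ into words of $\dom(f)$,
respectively of $K$, and all terms are defined. Otherwise the value is $\bot$.

\subsection{\oRTE{} to \DMT}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) for infinite words]
We follow Section~\ref{sec:easy}. Tests are removed as in
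Lemma~\ref{lem:tests}, with the look-ahead handling the right part of the tape.
Each move is replaced by finitely many moves, so this preserves the output and
the property of visiting every position.

Again $\dom(C)$ is MSO-definable. For $g\odot h$, note that $g(w)$ is finite iff
only finitely many reachable configurations of the machine for $g$ produce
output. The new transducer tests $\dom(C)$ first, and enters a sink state if the
test fails. All sets of states that avoid the sink are accepting. The machines
for the subexpressions are then run only on words they accept, so their Muller
conditions can be ignored.

Conditionals, Cauchy products and both iterations are implemented as for finite
words. A machine run on a suffix of the input keeps its look-aheads unchanged.
For $g\odot h$, we run the machine for $g$ until the test ``no configuration
reachable from the current one, itself included, produces output'' succeeds.
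This happens because $g(w)$ is finite. We then rewind and run the machine for
$h$. In every case, the run on a word of $\dom(C)$ visits all positions and has
the required output.
\end{proof}

\subsection{\DMT{} to \oRTE}

We need the fact that $\omega$-regular languages are unambiguous.

\begin{lemma}[cf.~\cite{Arn}]\label{lem:omega}
Every $\omega$-regular language over $\Delta$ is effectively a finite union of
languages $UK^\omega$, where $U,K\subseteq\Delta^+$ are nonempty and regular, no
word of $K$ is a proper prefix of another, and each word of $UK^\omega$ has only
one factorization $uv_1v_2\cdots$ with $u\in U$ and $v_i\in K$.
\end{lemma}

\begin{proof}
Take a deterministic Muller automaton. For each nonempty accepting set $F$, fix
$q\in F$. Consider the nonempty words that lead from $q$ to $q$ visiting exactly
the states of $F$, and let $K$ consist of those that are minimal for the prefix
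order. Let $U$ consist of the nonempty words whose run from the initial state
ends in $q$, and on which every earlier visit to $q$ at a positive time is
followed later by a state outside $F$.

Then $UK^\omega$ is the set of words whose run visits exactly the states of $F$
infinitely often. In a factorization of such a word, $|u|$ must be the least
positive time at which the run is in $q$ and from which it stays in $F$. The
later cuts are forced by the minimality of the words of $K$. Empty terms are
dropped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) for infinite words]
Annotate the accepting runs of $\A$ as before. This gives an $\omega$-regular
language $R\subseteq\Delta^\omega$ that $\pi$ maps bijectively onto $\dom(\A)$.
The look-ahead and the Muller condition play no further role.
Lemmas~\ref{lem:merge}--\ref{lem:plus} and Proposition~\ref{prop:all} concern
only finite intervals, which the run visits boundedly often and finally leaves
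on the right. They therefore hold as they stand.

Fix a term $UK^\omega$ of $R$ given by Lemma~\ref{lem:omega}. Let $B$ be the
regular set of words of $K^+$ that have rank 1 and have no proper prefix in $K^+$
of rank 1. In an accepting run, \emph{every long enough interval starting at a
given position $x$ has rank~1}. Indeed, if $y$ exceeds all positions visited up
to the last visit to $x$, then $[x,y]$ has no leftward traversal. Grouping the
$K$-factors greedily, we see that each word of $UK^\omega$ has exactly one
factorization
\[
u\,b_1b_2b_3\cdots\qquad(u\in U,\ b_i\in B).
\]
Since $\pi$ is injective on $R$, factorizations over $\pi(U)\pi(B)^\omega$ are
unique as well. Also $\pi(B)\subseteq\Sigma^+$, as the end marker lies in $u$.
The products $UB$ and $BB$ are unambiguous and admissible, because a fixed
context completes their words to words of $UB^\omega\subseteq R$. The same goes
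for the admissibility of $B$. By Proposition~\ref{prop:all} and
Lemma~\ref{lem:product}(b), there are RTEs $C$ and $D$ that define $\out_1$ on
$UB$ and $\ell_1$ on $BB$.

The run begins with the first pass of $ub_1$, which ends together with the only
traversal of $b_1$. Every $b_1\cdots b_n$ has rank 1 by~\eqref{eq:mono}. So, by
Lemma~\ref{lem:count}(b), the rest of the run consists of the first links of
$(b_1,b_2),(b_2,b_3),\dots$ Its total output is
\[
\out_1(ub_1)\,\ell_1(b_1,b_2)\,\ell_1(b_2,b_3)\cdots.
\]
Therefore $\sem{\A}$ is computed on $\pi(UK^\omega)$ by the \oRTE
\[
\bigl(C\boxdot(\one{\pi(B)})^\omega\bigr)\odot
\bigl(\one{\pi(U)}\boxdot\ochain{\pi(B)}{D}\bigr).
\]
The finitely many $\omega$-regular languages $\pi(UK^\omega)$ have union
$\dom(\A)$. We combine their expressions by conditionals, with the nowhere
defined expression $\bot^\omega$ as the last alternative.
\end{proof}

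\section{Conclusion}

Any unambiguous regular expression for the annotated runs of a two-way transducer
can guide the construction of an RTE. The 2-chained iteration only needs the
blocks and their product to be traversed equally often, and greedy cutting
provides such blocks. On infinite words the rank always falls to one, so a single
2-chained $\omega$-iteration per term completes the construction. We have not
tried to optimize the size of the expressions or of the transducers. For
efficient translations from expressions to machines on finite words,
see~\cite{DGGK}.

\end{document}
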